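# A short proof that random permutations split into few order-isomorphic pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groenland, Johnston, Korándi, Roberts, Scott and Tan proved that two random permutations of length $n$ can be decomposed into $O(n^{1/3}\log^{11/6}n)$ pairs of order-isomorphic subpermutations, and they extended this to $k$ permutations. Their proof rests on the Leighton–Shor minimax matching theorem. We give a proof of about a page that uses only Chernoff bounds and greedy colouring. It treats all $k$ at once and gives a smaller power of the logarithm. In a separate section we refine the argument to remove the logarithm, which answers a question from their paper.

## 1. Introduction

Two sequences of distinct reals are *order-isomorphic* if their entries are in the same relative order. For permutations $\sigma_1,\dots,\sigma_k$ of equal length, let $U=U(\sigma_1,\dots,\sigma_k)$ be the least $\ell$ with the following property: each $\sigma_s$ can be partitioned into subsequences $\sigma_s^{(1)},\dots,\sigma_s^{(\ell)}$ so that $\sigma_1^{(i)},\dots,\sigma_k^{(i)}$ are order-isomorphic for every $i$.

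Throughout, $k\ge2$ is fixed, $n$ is large, and $\sigma_1,\dots,\sigma_k$ are independent uniformly random permutations of length $n$. Logarithms are natural, implied constants may depend on $k$, and
$$\beta=\frac{k-1}{2k-1}.$$

**Previous results.** Dudek, Grytczuk and Ruciński [3] asked for the expected value of $U$ when $k=2$. Groenland, Johnston, Korándi, Roberts, Scott and Tan [6] proved that, with probability $1-o(n^{-1})$,
$$U=O\Big(n^{\beta}\log^{\frac{3(k-1)}2+\frac1{2k-1}}n\Big).\tag{1}$$
Their main theorem is the case $k=2$, namely $U=O(n^{1/3}\log^{11/6}n)$. They also observed that $U=\Omega(n^\beta)$ with high probability, by first-moment bounds from [5] and [4]. They asked whether $U=O(n^{1/3})$ with high probability when $k=2$. To my knowledge, (1) is the best previous upper bound and [6] contains its only proof.

**What is new.** The main contribution is a short, self-contained proof of the following theorem.

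**Theorem 1.** *With probability $1-O(n^{-7})$, we have $U=O(n^\beta\log^{2-\beta}n)$. In particular, for two permutations, $U=O(n^{1/3}\log^{5/3}n)$.*

This implies (1) for every $k$. For $k=2$ we have $5/3<11/6$. For $k\ge3$ our power of the logarithm is below $2$, while the power in (1) exceeds $3$.

The proof in [6] represents the permutations by random points in a square. It uses the deep theorem of Leighton and Shor [8] to match *every* point to a very close partner. Our observation is that such a good matching is not needed. A naive dyadic matching has edges at all scales, but if each scale is given its own grid, then all scales satisfy the same small bound. The matched points also remain conditionally independent. So the proof needs no matching theorem, and it also drops the Poissonisation, the edge-multiplicity estimate and the bipartite edge-colouring theorem used in [6].

Section 2 is the complete proof of Theorem 1. Section 3 is a supplement that refines the method to obtain the exact order of magnitude.

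**Theorem 2.** *There is a constant $C=C(k)$ such that $n^\beta/3\le U\le Cn^\beta$ with probability $1-\exp(-\Omega(n^{1/18}))$. In particular, $\mathbb E U=\Theta(n^\beta)$.*

This answers the question from [6], and it settles the question from [3] up to a constant factor.

**Borrowed ideas.** The point model is used in [2, 6], and the displacement labels below come from [6]. Dyadic subdivision is a standard tool for matching random points [1]. Our Step 1 is a top-down variant of the hierarchical matching in [7]. Lemma 3 uses the classical Gallai–Roy colouring by longest paths.

## 2. Proof of Theorem 1

We use two standard Chernoff–Hoeffding bounds [10, Chapter 4]. If $X$ is a sum of $m$ independent indicator variables, then
$$\mathbb P(X\le \mathbb EX-t)\le e^{-2t^2/m}\quad(t\ge0),\qquad\qquad \mathbb P(X\ge t)\le2^{-t}\quad(t\ge6\,\mathbb EX).\tag{2}$$

### Points, tuples and labels

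Take $k$ independent *samples*, each a list of $n$ independent uniform points in the unit square. Let $\sigma_s$ be the *pattern* of sample $s$, that is, the relative order of its $y$-coordinates when the points are read from left to right. These patterns are independent and uniform. We ignore null events, such as ties.

A *tuple* $p=(p_1,\dots,p_k)$ consists of one point from each sample. Two disjoint tuples $p,p'$ are *compatible* if the $k$ vectors $p_s-p'_s$ all have the same pair of coordinate signs. A set of pairwise compatible tuples gives order-isomorphic subsequences of $\sigma_1,\dots,\sigma_k$. So it suffices to group the points into $n$ tuples, and then to colour the tuples with few colours so that incompatible tuples get different colours.

A *line* of a grid is a row or a column. Suppose each square of a grid is cut into $q\times q$ *cells*, and let $c(z)\in\mathbb Z^2$ give the column and row of the cell containing a point $z$. If the points of a tuple $p$ lie in one square, its *label* is
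$$\big(c(p_2)-c(p_1),\ \dots,\ c(p_k)-c(p_1)\big)\in\{1-q,\dots,q-1\}^{2k-2}.$$
There are $L=(2q-1)^{2k-2}$ labels. Say that $p$ is *on* a line if $p_1$ lies in that line. Then:

> $(*)$ Two tuples with the same label are compatible unless they are on a common line of cells.

Indeed, $c(p_s)-c(p'_s)$ is the same vector for all $s$. If the tuples share no line, then neither coordinate of this vector is zero, so it determines the signs of $p_s-p'_s$.

### Step 1: forming the tuples

Put $n_0=n$ and
$$n_{j+1}=\max\Big\{0,\ \Big\lceil n_j/4-2\sqrt{n_j\log n}\,\Big\rceil\Big\}.$$
Then $n_{j+1}\le n_j/4$, so $n_j\le n/4^j$. We run one stage for each $j$ with $n_j>0$. All such $j$ satisfy $4^j\le n$.

At the start of stage $j$, the unit square is divided into a $2^j\times2^j$ grid, and each square contains exactly $n_j$ unused points of each sample. All that has been revealed about these points is which squares contain them. Conditionally, they are therefore independent and uniform in their squares.

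Reveal which quadrant of its square contains each unused point. By (2), a given quadrant receives fewer than $n_{j+1}$ unused points of a given sample with probability at most $n^{-8}$. If this ever happens, give up. There are $O(n)$ quadrants over all stages, so we give up with probability $O(n^{-7})$.

Otherwise, in each quadrant, save the first $n_{j+1}$ unused points of each sample, in list order, for the next stage. In each square this leaves the same number
$$n_j-4n_{j+1}\le8\sqrt{n_j\log n}$$
of points from every sample. Within each square, group these into tuples in list order. They are the *tuples of stage $j$*. After the last stage, every point belongs to a tuple.

The key fact is that each line of the $2^j\times 2^j$ grid contains at most
$$2^j\cdot8\sqrt{n4^{-j}\log n}=8\sqrt{n\log n}\tag{3}$$
tuples of stage $j$. This bound does not depend on $j$.

### Step 2: colouring the tuples

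Fix a completed stage $j$, and condition on everything revealed up to its end. Our choices used only the revealed information and the list order. Hence the points of the tuples of stage $j$ are independent and uniform in their quadrants. Cut each square of the $2^j\times2^j$ grid into $q\times q$ cells, where
$$q=\big\lceil (n/\log n)^{1/(4k-2)}\big\rceil,\qquad\text{so that}\qquad L=O\big((n/\log n)^\beta\big).$$
Each of these points falls in any given cell with probability at most $4/q^2$.

Fix a label and a line of cells. Let $X$ count the tuples of stage $j$ that have this label and are on this line. By (3), at most $8\sqrt{n\log n}$ tuples lie in squares that meet the line. For each of them there are $q$ choices for the cell of $p_1$, and the label then determines the other $k-1$ cells. So $X$ is a sum of independent indicators with
$$\mathbb EX\le8\sqrt{n\log n}\cdot q\,(4/q^2)^k\le8\cdot4^k\log n.$$
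Put $t=48\cdot4^k\log n$. By (2), $\mathbb P(X\ge t)\le2^{-t}\le n^{-8}$. The number of choices of stage, label and line is $\sum_j L\cdot2^{j+1}q=O(q^{2k-1}\sqrt n)=O(n)$. So, with probability $1-O(n^{-7})$, all stages are completed and $X<t$ for every choice.

In that case, by $(*)$, each tuple is incompatible with at most $2(t-1)$ others of the same stage and label. Greedy colouring therefore needs at most $2t$ colours for the tuples of a given stage and label. Using separate colours for each stage and label gives
$$U\le(1+\log_4n)\cdot L\cdot2t=O\big(n^\beta\log^{2-\beta}n\big).\qquad\blacksquare$$

## 3. Supplement: removing the logarithm

Two changes give Theorem 2. We colour by longest paths instead of greedily. We also treat the leftover points of each stage recursively, instead of grouping them at once.

Let $R\ge1$ and $i\ge0$ be integers. A *layout of type $(R,i)$* is an $R\times R$ grid of unit squares with a fixed integer $a_Q\ge0$ for each square $Q$, such that the $a_Q$ sum to at most $4^iR$ along every line. Each of $k$ samples has $a_Q$ points in $Q$, and all points are independent and uniform in their squares.

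The *size* of the layout is $N=4^iR^2$, which bounds the number of points in each sample. Its *cost* is the value of $U$ for the patterns of the $k$ samples. The cost is always at most $N$.

**Lemma 3.** *A layout of type $(R,i)$ and size $N$ has cost $O((4^iN)^\beta)$, except with probability at most $N2^{-N^\beta}$.*

*Proof.* Group the points of each square into tuples in list order. Put $\Delta=4^iR$, and cut each square into $q\times q$ cells, where $q=\lceil(24\Delta)^{1/(2k-1)}\rceil$. Since $\Delta^2=4^iN$, the number of labels satisfies $N^\beta\le L=O((4^iN)^\beta)$. As in Step 2, the expected number of tuples with a given label on a given line of cells is at most
$$\Delta\cdot q\cdot q^{-2k}\le1/24.\tag{4}$$

Number the labels $1,\dots,L$ so that consecutive labels differ by $1$ in a single coordinate. Such a numbering exists by induction on the dimension: traverse the slices of the box of labels alternately forwards and backwards.

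If the label numbers of $p$ and $p'$ differ by $g$, then $c(p_s)-c(p'_s)$ differs from $c(p_1)-c(p'_1)$ by at most $g$ in each coordinate. So if $p$ and $p'$ are incompatible, some coordinate of $c(p_1)-c(p_1')$ has absolute value at most $g$. Given $p$, this confines $p'$ to $2(2g+1)$ lines of cells.

A *path of length $\ell$* is a sequence of $\ell+1$ distinct tuples with nondecreasing label numbers, in which consecutive tuples are incompatible. Let $g_1,\dots,g_\ell\ge0$ be the increments of the label numbers, so that $\sum_r g_r\le L$.

Distinct tuples are independent. Thus, given the first $r$ tuples of a path and their positions, (4) bounds the expected number of extensions with increment $g_r$ by $(2g_r+1)/12$. The expected number of paths of length $\ell$ is therefore at most
$$N\sum_{g_1+\dots+g_\ell\le L}\ \prod_{r=1}^\ell\frac{2g_r+1}{12}\ \le\ N2^L\Big(\sum_{g\ge0}\frac{2g+1}{12}\,2^{-g}\Big)^{\ell}=N2^{L-\ell}.$$
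So, except with probability at most $N2^{-L}$, there is no path of length $2L$.

Suppose there is none. Sort the tuples by label number, breaking ties arbitrarily. Colour each tuple by the greatest length of a path that respects this order and ends at that tuple. Of two incompatible tuples, the later one gets a larger colour. At most $2L$ colours are used. $\square$

We next use McDiarmid's inequality [9]. It states that if $S$ is a function of at most $m$ independent variables, and changing one variable changes $S$ by at most $1$, then $\mathbb P(S\ge\mathbb ES+t)\le e^{-2t^2/m}$ for $t\ge0$.

Fix $i_0=i_0(k)\ge0$ such that
$$3+2k\cdot2^i+4^{2i/3}\le4^{\lfloor3i/4\rfloor}\qquad\text{for all }i>i_0.\tag{5}$$

**Lemma 4.** *Take a layout of type $(R,i)$ and size $N$ with $i>i_0$, and reveal which quadrant of its square contains each point. Except with probability at most $2N\exp(-2N^{1/3}/k)$, the revealed information determines a partition of the points into $1+4^k$ pieces with the following property. Conditionally on this information, the patterns of one piece are distributed as those of a layout of type $(2R,i-1)$, and the patterns of each other piece as those of a layout of type $(R,\lfloor3i/4\rfloor)$.*

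*Proof.* Consider a square $Q$, and let $X_{s,h}$ be the number of points of sample $s$ in its quadrant $h\in\{1,2,3,4\}$. In quadrant $h$, save the first
$$\min\{\lfloor a_Q/4\rfloor,X_{1,h},\dots,X_{k,h}\}$$
points of each sample. A line of quadrants contains at most $4^iR/2=4^{i-1}\cdot2R$ saved points of each sample. So the saved points form, after rescaling, a layout of type $(2R,i-1)$.

Every sample has the same number $S_Q$ of points left over in $Q$, and
$$S_Q\le3+\sum_{s,h}|X_{s,h}-a_Q/4|.$$
Each $X_{s,h}$ has mean $a_Q/4$ and variance at most $a_Q/4$. Hence $\mathbb ES_Q\le3+2k\sqrt{a_Q}$.

Let $S$ be the sum of the $S_Q$ along a line. By Cauchy–Schwarz, $\mathbb ES\le(3+2k\cdot2^i)R$. Also, $S$ depends on at most $k4^iR$ independent choices of quadrant. Changing one choice lowers one minimum by at most $1$ and raises another by at most $1$, so it changes $S$ by at most $1$. By (5) and McDiarmid's inequality with $t=4^{2i/3}R$,
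$$\mathbb P\big(S>4^{\lfloor3i/4\rfloor}R\big)\le\exp(-2\cdot4^{i/3}R/k)\le\exp(-2N^{1/3}/k).$$
There are $2R\le2N$ lines, so we may assume that $S\le4^{\lfloor3i/4\rfloor}R$ on all of them.

Group the leftover points of each square into temporary tuples in list order. Sort these tuples into $4^k$ pieces according to the quadrants $(h_1,\dots,h_k)$ of their points. Within one piece, the samples have equally many points in each square, and every point of sample $s$ is uniform in quadrant $h_s$ of its square.

Now apply the map $x\mapsto\lfloor x\rfloor+\{2x\}$ to both coordinates of these points, where $\{\cdot\}$ is the fractional part. This stretches each quadrant onto its whole square. The map is increasing on the union of the left halves of the unit intervals, and also on the union of the right halves. So within a piece it preserves the pattern of every sample. The image of each piece is a layout of type $(R,\lfloor3i/4\rfloor)$. $\square$

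**Proof of Theorem 2.** The original samples form a layout of type $(1,\lceil\log_4n\rceil)$ and size less than $4n$. Apply Lemma 4 repeatedly, splitting every layout that has $i>i_0$ and $N>n^{1/6}$. The types that arise form a deterministic finite tree. If all the splittings succeed, then $U$ is at most the sum of the costs of the leaves.

We claim that, for every fixed $\alpha>0$,
$$\sum_{\text{leaves}}(\text{size})^\alpha=O_\alpha(n^\alpha).\tag{6}$$
An internal node of type $(R,i)$ and size $N$ has one child of size $N$ and $4^k$ children of size at most $4^{-i/4}N$. All its children have second parameter at most $i-1$. By induction on $i$, the leaves below any node of type $(R,i)$ and size $N$ contribute at most
$$N^\alpha\prod_{j=1}^{i}\big(1+4^{k-\alpha j/4}\big)$$
to the sum in (6). The infinite product converges, which proves the claim.

All sizes are at least $1$, so (6) with $\alpha=1/6$ shows that the tree has $O(n^{1/6})$ leaves, and hence $O(n^{1/6})$ nodes. The leaves of size at most $n^{1/6}$ therefore cost $O(n^{1/3})=O(n^\beta)$ in total. All other leaves have $i\le i_0$. By Lemma 3 and (6) with $\alpha=\beta$, they also cost $O(n^\beta)$ in total.

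We applied Lemmas 3 and 4 to $O(n^{1/6})$ layouts, each of size between $n^{1/6}$ and $4n$. By a union bound, the probability of any failure is $\exp(-\Omega(n^{1/18}))$.

The lower bound is the known first-moment argument [4, 5, 6]. Let $m=\lceil3n^{1-\beta}\rceil$. The expected number of ways to choose order-isomorphic subsequences of length $m$, one from each permutation, is
$$\binom nm^k\frac1{(m!)^{k-1}}\le\frac{n^{km}}{(m!)^{2k-1}}\le\Big(\frac{e\,n^{1-\beta}}m\Big)^{(2k-1)m}\le(e/3)^m.$$
If there are none, every part of a decomposition has length less than $3n^{1-\beta}$, so $U\ge n^\beta/3$. Finally, $U\le n$ always holds, so $\mathbb EU=\Theta(n^\beta)$. $\blacksquare$
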